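# Many-body contacts in the high-energy spectra of one-dimensional Bose and Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-energy and momentum behavior of one-dimensional (1D) Bose and Fermi gases with contact interactions between every two consecutive multiparticle thresholds. For $k^2/(2mn)<|\omega|<k^2/[2m(n-1)]$, the dynamic structure factor, the particle spectrum, and the hole spectrum are proportional to the $n$-, $(n-1)$-, and $(n+1)$-body contacts, respectively. The coefficients are obtained exactly for all $n$ and all negative scattering lengths, including the Tonks-Girardeau limit. They follow from an exact factorization of matrix elements, from which we prove the leading term of the operator product expansion for wave packets of any particle number. Between the three- and two-particle thresholds, the structure factor and the particle spectra are given by algebraic functions.

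## I. Introduction

A quantum gas can absorb a large energy and momentum away from the single-particle dispersion only if several particles are close together. For contact interactions, the probability of such a configuration is measured by a contact [1], and the operator product expansion (OPE) relates high-energy spectra to contacts through state-independent Wilson coefficients [2–4].

Kinematics decides which contact is seen, because $n$ particles sharing a momentum $k$ have an energy of at least $k^2/(2mn)$. Son and Thompson pointed out that the structure factor of the unitary Fermi gas between the $n$- and $(n-1)$-particle thresholds is governed by an $n$-body operator [3]. They found the power of the decay but left the scaling functions for $n\ge3$ undetermined.

In 1D, the Lieb-Liniger Bose gas [5] is mapped to a Fermi gas with an odd-wave interaction [6]. Sekino and Nishida applied OPE to both systems and derived the tails of the structure factor and of the spectral densities for $\omega>k^2/(4m)$ [7]. These tails vanish below the two-particle threshold. The next term in the spectral densities, proportional to the two-body contact, requires a three-body amplitude. Reference [7] evaluated it for bosons at the lowest order in the coupling, where it has no continuum, and left it open for fermions and for the Tonks-Girardeau gas.

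Other results on these spectra include a strong-coupling expansion with up to two particle-hole pairs [8], a low-density limit [9], numerical form-factor sums [10], and determinant representations for impenetrable bosons [11]. To our knowledge, no tail below the two-particle threshold has been derived for these gases.

Here we obtain the leading tails between all thresholds, at positive and negative frequencies. Form factors of the Lieb-Liniger model are known [12], and their determination from kinematic poles is a standard idea [13,14]. We use that idea to write them in a form in which any number of fast particles separates exactly from the rest. The remaining sum over final states can then be carried out by completeness.

Section II fixes the notation. The factorization and the OPE are derived in Sec. III and evaluated for bosons in Sec. IV and for fermions in Sec. V. Section VI concludes. The main results are the Theorem and the resulting universal relation, Eq. (16). Explicit tails for all $n$ are Eqs. (21), (23), (25), and (27), and closed forms at arbitrary $ka$ are Eqs. (22), (24), and (29). We set $\hbar=1$ and write $c=-2/a>0$, where $a$ is the 1D scattering length.

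## II. Bethe states and thresholds

In the sector $x_1<\dots<x_N$, bosons and fermions have the same wave function. It obeys the free Schrödinger equation with $(\partial_{j+1}-\partial_j-c)\Psi=0$ at $x_j=x_{j+1}$. All inner products are integrals over this sector. The Bethe state $|\lambda\rangle$ has the wave function

$$
\Psi_\lambda(x)=\sum_{\sigma\in S_N}e^{i\sum_j\lambda_{\sigma j}x_j}\prod_{j<l}f(\lambda_{\sigma l}-\lambda_{\sigma j}),\qquad f(\lambda)=1-\frac{ic}{\lambda}, \tag{1}
$$

with $\Psi_\lambda(0)=N!$, momentum $P=\sum\lambda_j$, and energy $H=\sum\lambda_j^2/(2m)$. For $c>0$, the states with real rapidities are complete on the line [15]:

$$
1=\int[dp]\,|p\rangle\langle p|,\qquad [dp]=\frac{d^Np}{N!\,(2\pi)^N\prod_{j<l}|f(p_j-p_l)|^2}. \tag{2}
$$

Let $\phi$ be the Bose field, $\hat n=\phi^\dagger\phi$, and $Q(x)=\int_x^\infty\hat n$. The operator $\phi_\kappa=\kappa^{Q}\phi$ is the Bose field for $\kappa=1$ and, up to an overall sign, the Fermi field for $\kappa=-1$. Both gases have the contact densities $\mathcal C_r=\langle\phi^{\dagger r}\phi^r\rangle$, where $\mathcal C_1$ is the number density. They are calculable for all $r$ at any temperature [16].

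For a homogeneous gas we define

$$
\mathcal S_{\mathcal O}(\omega,k)=\frac1{2\pi}\int dt\,dx\,e^{i\omega t-ikx}\langle\mathcal O^\dagger(t,x)\mathcal O(0,0)\rangle . \tag{3}
$$

The table lists the three cases. In each of them, $r$ particles of the medium are converted into $n$ fast ones, and we assume $n,r\ge1$. The exponent $h$ is used for power counting below.

| $\mathcal O$ | $\mathcal S_{\mathcal O}$ | label | $r$ | $h$ |
|---|---|---|---|---|
| $\hat n$ | structure factor $S$ | $0$ | $n$ | $n-1$ |
| $\phi_\kappa^\dagger$ | particle spectrum $\mathcal A^+_{B/F}$ | $+$ | $n-1$ | $n-1$ |
| $\phi_\kappa$ | hole spectrum $\mathcal A^-_{B/F}$ | $-$ | $n+1$ | $n$ |

The spectral density of Ref. [7] is $\mathcal A^+(\omega,k)-\kappa\mathcal A^-(-\omega,-k)$.

Write $E=2m\omega$, and let $\Omega_n$ be the set of $(k,E)$ that cannot be expressed as $(\sum p_j,\sum p_j^2)$ with only $n-1$ real momenta. Thus $\Omega_1$ is the punctured plane, $\Omega_2=\{E\ne k^2\}$, and $\Omega_n=\{E<k^2/(n-1)\}$ for $n\ge3$. If $n$ momenta share a point of $\Omega_n$, none of them can vanish.

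## III. Operator product expansion

### A. Matrix elements

We begin with states cut at the origin. Assign a sign $\epsilon_l$ to each $\lambda_l$, and let $\lambda_\pm$ be the two resulting subsets, with $s$ elements in $\lambda_-$. The state $|\lambda,\epsilon\rangle$ has the wave function

$$
\Psi_{\lambda_-}(x_1,\dots,x_s)\,\Psi_{\lambda_+}(x_{s+1},\dots,x_N)\prod_{\epsilon_j=-,\ \epsilon_l=+}f(\lambda_l-\lambda_j)
$$

for $x_s<0<x_{s+1}$ and vanishes elsewhere. Equation (1) gives $|\lambda\rangle=\sum_\epsilon|\lambda,\epsilon\rangle$.

**Lemma.** For real $p$ and $\epsilon_l\,\mathrm{Im}\,\lambda_l>0$,

$$
\langle p|\lambda,\epsilon\rangle=\sum_{\sigma\in S_N}\prod_{l=1}^N\frac{\epsilon_{\sigma l}}{i(p_l-\lambda_{\sigma l})}\prod_{j<l}f\big(\epsilon_{\sigma l}(p_j-\lambda_{\sigma l})\big)\,f\big(\epsilon_{\sigma l}(\lambda_{\sigma l}-\lambda_{\sigma j})\big). \tag{4}
$$

*Proof.* The overlap is a sum of products of two half-line overlaps, with coefficients built from $f$. Termwise integration shows that it is rational and vanishes as $p_N\to\infty$. Its possible poles in $p$ are simple, and lie at $p_j=p_l$ or where a sum of $p$'s equals a sum of equally many $\lambda$'s. The former cancel because the overlap is symmetric in $p$.

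Let $I_N$ be an $N$-particle half-line overlap. Green's identity expresses $(\sum p_j^2-\sum\lambda_j^2)I_N$ as a boundary integral. The faces $x_j=x_{j+1}$ do not contribute, since both functions satisfy the same contact condition. The face at the origin gives a combination of overlaps $I_{N-1}$. For $N\ge2$, the quadratic prefactor is irreducible and cannot supply a new linear denominator. By induction, only the poles at $p_j=\lambda_l$ remain.

For $\epsilon_l=+$, the pole at $p_N=\lambda_l$ comes from the terms in which the rightmost particle carries $p_N$ and $\lambda_l$. For $\epsilon_l=-$, it comes from the leftmost particle. Integrating over that particle gives the pole term

$$
\frac{\epsilon_l}{i(p_N-\lambda_l)}\prod_{j<N}f\big(\epsilon_l(p_j-\lambda_l)\big)\prod_{j\ne l}f\big(\epsilon_l(\lambda_l-\lambda_j)\big)
$$

times the overlap with $p_N$ and $\lambda_l$ removed. The overlap equals the sum of its pole terms in $p_N$, and induction on $N$ yields Eq. (4). ∎

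Summing Eq. (4) over the signs, with a weight $\kappa$ for each plus sign, gives the rational part of the $n$-body matrix element $\langle p|\kappa^{Q(0)}|\nu\rangle$:

$$
Z_\kappa(p|\nu)=\sum_{\sigma\in S_n}\prod_{l=1}^n\frac{\kappa\alpha_l-\bar\alpha_l}{i(p_l-\nu_{\sigma l})},\qquad
\alpha_l=\prod_{j<l}f(p_j-\nu_{\sigma l})f(\nu_{\sigma l}-\nu_{\sigma j}). \tag{5}
$$

Here $\bar\alpha_l$ is $\alpha_l$ with $c\to-c$. Since $\alpha_1=1$, the polynomial $Z_\kappa$ is divisible by $\kappa-1$. The form factors $\langle p_1,\dots,p_n|\mathcal O(0)|\nu_1,\dots,\nu_r\rangle$ are

$$
\begin{aligned}
F^0&=i\Big(\sum p_j-\sum\nu_j\Big)\,\partial_\kappa Z_\kappa(p|\nu)\big|_{\kappa=1},\\
F^-&=\lim_{p_0\to\infty}\frac{ip_0}{\kappa-1}Z_\kappa(p_0,p|\nu),\\
F^+&=\lim_{\nu_0\to\infty}\frac{-i\nu_0}{\kappa-1}Z_\kappa(p|\nu_0,\nu).
\end{aligned} \tag{6}
$$

The first line follows from $\hat n=i[P,Q]$. For the second, $\phi(0)$ removes one rapidity $\nu_j$ and leaves cut states with the factor $\prod_{l\neq j} f(\epsilon_l(\nu_l-\nu_j))$. This is exactly the effect of pairing $\nu_j$ with $p_0\to\infty$. For the third, append a rapidity $i\eta$ with a plus sign to a cut state and multiply by $\eta$. As $\eta\to\infty$, the factor $\eta e^{-\eta x}$ creates a particle at the origin. Hermitian conjugation also gives $F^+(p|\nu)=F^-(\nu|p)^*$ for real arguments.

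Equations (5) and (6) imply three properties.

1. We have $F=\mathcal N/\prod_{j,l}(p_j-\nu_l)$, where $\mathcal N$ is a polynomial symmetric in $p$ and in $\nu$. The poles at $\nu_j=\nu_l$ cancel by symmetry. Moreover, $F$ is homogeneous of degree $-h$ in $(p,\nu,c)$.

2. The powers of $c$ in $F$ lie between $d$ and $\binom n2+\binom r2$. Here $d=0$ for the Fermi field. For the density and the Bose field, $d=h$, because each $\alpha_l-\bar\alpha_l$ is odd in $c$.

3. For $F^-$, and for $F^0$ with $n\ge2$ and $\kappa=1$, the pole at $p_n=\nu_r$ is

$$
F\simeq\frac{\kappa\alpha-\bar\alpha}{i(p_n-\nu_r)}F(p_1,\dots,p_{n-1}|\nu_1,\dots,\nu_{r-1}),\quad
\alpha=\prod_{j<n}f(p_j-\nu_r)\prod_{j<r}f(\nu_r-\nu_j). \tag{7}
$$

This residue determines $F$, because the degree of $\mathcal N$ is lower than that of the denominator.

By property 1, the amplitude for $r$ particles at rest,

$$
M_n(p)=\frac{1}{r!}F(p|0,\dots,0), \tag{8}
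$$

is a rational function that is regular as long as all $p_j\ne0$.

### B. Factorization

We use the $N$-body wave packets

$$
\Psi(x)=\int d^N\lambda\;g(\lambda)\,e^{i\lambda\cdot x}\prod_{j<l}\frac{c+i(\lambda_l-\lambda_j)}{c+R}, \tag{9}
$$

where $g$ is smooth, antisymmetric, and compactly supported in $(-R,R)^N$. They are superpositions of Bethe states. As $g$ and $R$ vary, they are dense by Eq. (2). The right-hand side is a Schwartz function on all of $\mathbb R^N$, on which functions of derivatives act as Fourier multipliers.

**Proposition.** Let $|p_1|,\dots,|p_n|>R$. For $\mathcal O=\phi_\kappa$, or for $\mathcal O=\kappa^Q$ with $F=Z_\kappa$ and $r=n$, one has $\langle p,\mu|\mathcal O(0)|\Psi\rangle=\langle\mu|\Phi_p\rangle$ for all real $\mu$. In the region $x_s<0<x_{s+1}$, the $(N-r)$-body state $\Phi_p$ is

$$
\Phi_p(x)=\kappa^{N-r-s}\,\frac{F(p|\hat\nu)}{r!}\prod_{j,l}f\big(\epsilon_l(p_j-\hat\lambda_l)\big)\,
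\Psi(x_1,\dots,x_s,y_1,\dots,y_r,x_{s+1},\dots)\Big|_{y=0}, \tag{10}
$$

where $\hat\nu=-i\partial_y$, $\hat\lambda=-i\partial_x$, and $\epsilon_l=\mathrm{sgn}\,x_l$. For $\mathcal O=\phi_\kappa^\dagger$, the same formula holds with the extra term $\langle\mu|\phi^\dagger(0)|\Phi^Z_p\rangle$, where $\Phi_p^Z$ is the state (10) for $\kappa^Q$.

*Proof.* In Eq. (4), put $p$ in the first $n$ positions and $\mu$ in the others. Call the partners of $p$ the set $\nu$, and the remaining rapidities $\lambda'$. The factors that connect the two groups do not depend on the order within either group. Hence

$$
\langle p,\mu|\lambda,\epsilon\rangle=\sum_{\nu\subset\lambda}\langle p|\nu,\epsilon_\nu\rangle\,\langle\mu|\lambda',\epsilon'\rangle\prod_{j,l}f\big(\epsilon'_l(p_j-\lambda'_l)\big)f\big(\epsilon'_l(\lambda'_l-\nu_j)\big). \tag{11}
$$

The weighted sum over $\epsilon_\nu$ turns the first overlap into $Z_\kappa(p|\nu)$.

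On the other hand, Eq. (1) shows that $\Psi_\lambda(x_1,\dots,x_s,y,x_{s+1},\dots)$ contains $|\lambda',\epsilon'\rangle$ with the coefficient $\Psi_\nu(y)\prod_{j,l}f(\epsilon_l'(\lambda_l'-\nu_j))$. A symmetric function of $\hat\nu$ acts on $\Psi_\nu$ by multiplication, and $\Psi_\nu(0)=r!$. This gives Eq. (10) for $\kappa^Q$.

For $\phi_\kappa$, the removed rapidity joins the set $\nu$, and $Z_\kappa$ becomes $F^-$. For $\phi_\kappa^\dagger$, the appended rapidity $i\eta$ belongs either to $\nu$, which gives $F^+$, or to $\lambda'$, which gives the extra term.

To apply these identities to real $\lambda$, multiply each cut state by $e^{-\varepsilon\sum|x_j|}$. This shifts $\lambda_l$ by $i\epsilon_l\varepsilon$ wherever it is subtracted from $p_j$ or $\mu_j$. The poles at $\lambda_j=\lambda_l$ are canceled by the weight in Eq. (9), and $p_j-\lambda_l$ stays away from zero. After the $\lambda$ integration, both sides are overlaps with rapidly decaying functions, so that $\varepsilon\to0$ follows by dominated convergence. ∎

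### C. Wilson coefficients

**Theorem.** Fix $N\ge r$ and $g$, and let $\chi$ be continuous with compact support in $\Omega_n$. Put $C_r=\int dx\,\|\phi(x)^r\Psi\|^2$. As $\Lambda\to\infty$, uniformly in $0<c<\infty$,

$$
\int dx\,\Big\langle\Psi\Big|\mathcal O^\dagger(x)\,\chi\Big(\frac P\Lambda,\frac{2mH}{\Lambda^2}\Big)\mathcal O(x)\Big|\Psi\Big\rangle
=C_r\int[dp]\,\chi\Big(\frac{\sum p_j}{\Lambda},\frac{\sum p_j^2}{\Lambda^2}\Big)|M_n(p)|^2+o(\Sigma), \tag{12}
$$

where the integral is over $n$ rapidities and

$$
\Sigma=\Lambda^{n-2h}\Big(\frac{c}{\Lambda+c}\Big)^{2d}\zeta^{\,r(r-1)},\qquad \zeta=\frac{1+c/\Lambda}{1+c/R}. \tag{13}
$$

The scale $\Sigma$ is the size of the first term both at fixed $c$ and at fixed $c/\Lambda$. For the Bose field this remains true in the Tonks-Girardeau limit.

*Proof.* Implied constants depend only on $g$, $R$, and $\chi$. Put $u=c/\Lambda$ and $b=(1+c/R)^{-r(r-1)/2}$. We first treat the fields and omit the extra term.

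*(a) Final states.* The support of $\chi$ has a positive distance from the complement of $\Omega_n$. There is thus a $\delta>0$ such that every contributing final state has $2mH\le\Lambda^2/\delta^2$, and its $n$ rapidities of largest modulus obey $|p_j|\ge\delta\Lambda$. Call the other rapidities $\mu$. By Eq. (2) and the Proposition, the left-hand side of Eq. (12) is

$$
\int[dp]\int dx\int[d\mu]\;\chi\,\tau\,|\langle\mu|\tilde\Phi_{p,x}\rangle|^2,\qquad
\tau=\prod_{j,l}\Big|\frac{f(p_j)}{f(p_j-\mu_l)}\Big|^2, \tag{14}
$$

restricted to $\max|\mu_l|<\min|p_j|$. Here $\tilde\Phi_{p,x}$ is the state (10) for the insertion point $x$, divided by $\prod_j|f(p_j)|^{N-r}$.

Each factor of $\tau$ lies between $1$ and $(1-\mu_l/p_j)^2$. Therefore $\tau$ is bounded and tends to $1$ as $\mu/\Lambda\to0$, uniformly in $c$. The allowed $p$ have the volume $\int[dp]=O(\Lambda^n(1+u)^{-n(n-1)})$.

*(b) Expansion of the remaining state.* By properties 1 and 2,

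$$
F(p|\nu)=O(\mathcal E),\qquad \mathcal E=\Lambda^{-h}u^d(1+u)^{\binom n2+\binom r2-d},
$$

and each derivative in $\nu$ gains a factor $1/\Lambda$. Likewise, $f(\epsilon(p_j-\lambda))/f(\epsilon p_j)-1$ and its $\lambda$ derivatives are $O(1/\Lambda)$ for $|\lambda|\le R$, uniformly in $c$.

Insert Eq. (9) into Eq. (10). When all $y_j$ coincide, the integrand is symmetric in $\nu$ apart from $g$ and $\prod_{j<l}[c+i(\nu_l-\nu_j)]$. Since $g$ is antisymmetric, the latter product may be replaced by its antisymmetric part $\prod_{j<l}i(\nu_l-\nu_j)$. This produces the factor $b$. In the $L^2$ norm over $x$ and the remaining coordinates, we obtain

$$
\tilde\Phi_{p,x}=M_n(p)\,e^{i\vartheta}\phi(x)^r\Psi+O(\mathcal Eb/\Lambda). \tag{15}
$$

The phase $\vartheta$ depends on the coordinates only through the number of particles to the left of $x$. Because $\mathcal E^2b^2\int[dp]=O(\Sigma)$, the remainder contributes $O(\Sigma/\Lambda)$ to Eq. (14).

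*(c) Sum over $\mu$.* The function $b^{-1}\phi(x)^r\Psi$ is a polynomial in $c/(c+R)\in[0,1]$ with fixed $L^2$ coefficients. Consequently, all functions $b^{-1}e^{i\vartheta}\phi(x)^r\Psi$ lie in a bounded subset of one finite-dimensional space.

Approximate a basis of that space by smooth, compactly supported functions that vanish near the contact planes. Their mean energies are finite and independent of $c$. Chebyshev's inequality then shows that the weight at $\sum\mu_l^2>R\Lambda$ is $o(b^2)$, uniformly in $c$ and $p$.

For the other $\mu$, we may set $\tau=1$, drop $\mu$ from the argument of $\chi$, and ignore the ordering constraint, with a total error $o(\Sigma)$. Extending the integral back to all $\mu$, we find by Eq. (2)

$$
\int dx\int[d\mu]\,|\langle\mu|e^{i\vartheta}\phi(x)^r|\Psi\rangle|^2=C_r .
$$

This gives Eq. (12).

*(d) The extra term.* It vanishes for bosons because $Z_1=0$. For fermions, we use the 1D Sobolev inequality $\|\phi(x)\Theta\|^2=O(\|\Theta\|\,\|\nabla\Theta\|)$. Since $c>0$, it shows that $\phi^\dagger(x)$ followed by the projection onto $2mH\le\Lambda^2/\delta^2$ has a squared norm $O(\Lambda)$. Applying (b) to $Z_\kappa$ and using $|f|\ge1$, we find that the squared extra term contributes $O(\Lambda^{1-n}\zeta^{n(n-1)})$. This is $O(\Sigma/\Lambda)$ because $\zeta\le1$. The cross term is $o(\Sigma)$ by the Cauchy-Schwarz inequality.

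*(e) The density.* Differentiating the Proposition at $\kappa=1$ gives Eq. (10) for $\mathcal O=Q$ with $F=\partial_\kappa Z_\kappa$, to which (a)–(c) apply. Now write $\hat n\Psi=iPQ\Psi-iQP\Psi$. In the first term, $P$ is absorbed into $\chi$ and supplies the factor $\sum p_j$ in $F^0$. The second term is smaller by $1/\Lambda$, because $P\Psi$ is again of the form (9). ∎

The Theorem identifies the leading operator in $\Omega_n$ and its coefficient in every $N$-body sector. We now take the usual step of OPE, as in Refs. [2,3,7], and evaluate this state-independent relation in a homogeneous gas at any temperature. This step assumes that the expansion survives the thermodynamic limit, which the Theorem itself does not address.

For large $k$ at fixed $E/k^2$ in $\Omega_n$, the result is

$$
\boxed{\;\mathcal S_{\mathcal O}(\omega,k)\simeq\mathcal C_r\int d\Pi_n\,|M_n(p)|^2\prod_{j<l}\frac{(p_j-p_l)^2}{(p_j-p_l)^2+c^2}\;} \tag{16}
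$$

with

$$
d\Pi_n=\frac{d^np}{n!\,(2\pi)^{n-1}}\,\delta\Big(k-\sum p_j\Big)\,\delta\Big(\omega-\sum\frac{p_j^2}{2m}\Big). \tag{17}
$$

The integrand is regular on the compact domain of integration, so no subtraction is needed. The value of $ka$ is arbitrary.

## IV. Bosons

### A. Amplitudes

We first evaluate $M_n$ for all $n$ at $|p_j|\gg c$ by expanding in powers of $1/p_j$. Let $T_t$ be the form factor of $\phi(0)^t$, so that $T_1=F^-$. By the Lemma, it is $t!$ times a sum of the form (5) at $\kappa=1$, in which an unordered set of $t$ rapidities $\nu_j$ is left unpaired. Each of them adds a factor $f(\nu_{\sigma l}-\nu_j)$ to every $\alpha_l$.

The factors with $l\ge2$ are symmetric in the $t+1$ rapidities made up of the unpaired ones and the partner of $p_1$. Summing the first factor over the choice of this partner gives, by partial fractions,

$$
\frac1c\Big[\prod_{j=1}^{t+1}f(p_1-\nu_j)+\prod_{j=1}^{t+1}f(\nu_j-p_1)-2\Big]=-\frac{t(t+1)c}{p_1^2}+O(p_1^{-3}). \tag{18}
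$$

Thus $p_1^2T_t\to-tc\,T_{t+1}$ as $p_1\to\infty$. By symmetry, every $1/p_j$ occurs in $F^-$ at least quadratically. Iterating the limit shows that the coefficient of $\prod_jp_j^{-2}$ is $(-c)^nn!\,(n+1)!$.

Next, put $X=i\partial_\kappa Z_\kappa|_{\kappa=1}$. Equation (6) gives $p_1X\to F^-(p_2,\dots,p_n|\nu)$. Every monomial of $X$ therefore contains each $1/p_j$, and at most one of them only linearly.

Finally, at $\kappa=1$ only the pairing of $\nu_0$ with $p_1$ contributes to $F^+$. It multiplies each remaining $\alpha_l$ by $1-ic/p_1+O(p_1^{-2})$ and each $\bar\alpha_l$ by the conjugate. For $n\ge2$, this is equivalent at first order to setting $\kappa=1-2ic/p_1$ in $Z_\kappa(p_2,\dots,p_n|\nu)$. Hence $p_1F^+\to-2cX$, and at most two of the $1/p_j$ occur only linearly in $F^+$.

These limits fix the leading monomials and their coefficients. With $\sum p_j=k$ and $2\sum_{j<l}p_jp_l=k^2-E$, we find

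$$
M_n^-\simeq\frac{n!\,(-c)^n}{\prod_jp_j^2},\qquad
M_n^0\simeq\frac{(n-1)!\,(-c)^{n-1}k^2}{\prod_jp_j^2},\qquad
M_n^+\simeq\frac{(n-2)!\,(-c)^{n-1}(k^2-E)}{\prod_jp_j^2}. \tag{19}
$$

For the lowest $n$ we also need the full dependence on $c$. Let $e_j$ and $e_j'$ be the elementary symmetric polynomials of $p$ and $\nu$. Starting from $F_0^-=F_1^0=1$, Eq. (7) gives the numerators

$$
\begin{aligned}
\mathcal N_1^-&=-2c,\qquad \mathcal N_2^-=4c^2(3e_2-e_1e_1'+e_2'-c^2),\\
\mathcal N_2^0&=-2c(e_1-e_1')^2,\\
\mathcal N_3^0&=4c^2(e_1-e_1')^2\big[3e_3-e_2e_1'+e_1e_2'-3e_3'-c^2(e_1-e_1')\big].
\end{aligned} \tag{20}
$$

These polynomials are invariant under a common shift of all rapidities, so it suffices to check Eq. (7) at $p_n=\nu_r=0$. Together with $F^+(p|\nu)=F^-(\nu|p)^*$, they yield

$$
M_3^0=\frac{2c^2k^2(3e_3-c^2k)}{3e_3^3},\qquad
M_3^+=\frac{2c^2(e_2-c^2)}{e_3^2},\qquad
M_2^-=\frac{2c^2(3e_2-c^2)}{3e_2^3}.
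$$

### B. Dynamic structure factor

Define $J_n^{(s)}=\int d\Pi_n\prod_jp_j^{-s}$, which scales as $|k|^{n-3-sn}$ at fixed $E/k^2$. For a fixed scattering length, Eqs. (16) and (19) give

$$
S\simeq[(n-1)!]^2c^{2n-2}k^4J_n^{(4)}\,\mathcal C_n\ \propto\ |k|^{1-3n}. \tag{21}
$$

Each threshold thus costs three further powers of momentum.

For arbitrary $ka$, the Appendix evaluates the three-particle phase space in terms of algebraic functions $G_j$ [Eq. (A3)]. For $k>0$ and $k^2/(6m)<\omega<k^2/(4m)$,

$$
S\simeq\frac{m\,c^4k^4}{27\sqrt3\,\pi}\big(9G_4-6c^2kG_5+c^4k^2G_6\big)\,\mathcal C_3. \tag{22}
$$

Both results also hold for fermions, whose density operator is the same.

As a check, take $n=2$ and $M_2^0=-ck^2/e_2^2$. With $q^2=m\omega-k^2/4$ and $e_2=k^2/2-m\omega$, Eq. (A1) gives $S\simeq mk^4q\,\mathcal C_2/[\pi e_2^4(1+a^2q^2)]$. This is the diagrammatic result of Ref. [7], including its dependence on $a$.

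### C. Single-particle spectral density

At a fixed scattering length, the particle and hole tails are

$$
\begin{aligned}
\mathcal A_B^+&\simeq[(n-2)!]^2c^{2n-2}(k^2-E)^2J_n^{(4)}\,\mathcal C_{n-1}\ \propto\ |k|^{1-3n},\\
\mathcal A_B^-&\simeq(n!)^2c^{2n}J_n^{(4)}\,\mathcal C_{n+1}\ \propto\ |k|^{-3-3n}.
\end{aligned} \tag{23}
$$

A single function $J_n^{(4)}$ describes all three bosonic spectra, so their ratios directly give ratios of consecutive contacts.

For arbitrary $ka$, the first continua beyond those of Ref. [7] are

$$
\begin{aligned}
\mathcal A_B^+&\simeq\frac{m\,c^4(k^2-E-2c^2)^2}{12\sqrt3\,\pi}\,G_4\,\mathcal C_2 &&(k^2/3<E<k^2/2),\\
\mathcal A_B^-&\simeq\frac{4m\,q\,c^4(3e_2-c^2)^2}{9\pi(4q^2+c^2)\,e_2^6}\,\mathcal C_3 &&(E>k^2/2,\ E\ne k^2).
\end{aligned} \tag{24}
$$

The first line is the spectral part of the Wilson coefficient of the two-body contact, to all orders in the coupling, in the region where this operator dominates. It has a zero at $m\omega=k^2/2-4/a^2$, which is absent at leading order in $c$.

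We now turn to the Tonks-Girardeau gas. The polynomial $\mathcal N_n^-$ has total degree $n^2$, so its coefficient of $c^{n^2}$ is a number. In Eq. (7), $\alpha$ has $2n-1$ factors. The highest power of $c$ in $(\alpha-\bar\alpha)/i$ is therefore $\pm2c^{2n-1}$, divided by the $2n-1$ nonvanishing new factors of the denominator of $F$. By induction, the coefficient is $\pm2^n$.

For both fields this gives $|M_n|\simeq2^hc^{h^2}/(r!\prod_j|p_j|^r)$ at large $c$. Since $2h^2=n(n-1)+r(r-1)$, Eq. (16) has the finite limit

$$
\mathcal A_B^\pm\simeq\frac{4^h}{(r!)^2}\,\tilde{\mathcal C}_r\int d\Pi_n\frac{\prod_{j<l}(p_j-p_l)^2}{\prod_jp_j^{2r}},\qquad
\tilde{\mathcal C}_r=\lim_{c\to\infty}c^{r(r-1)}\mathcal C_r. \tag{25}
$$

For particles, $n=2$ reproduces the Tonks-Girardeau tail of Ref. [7]. For $n=3$, with $A$ and $B$ from Eq. (A2),

$$
\mathcal A_B^+\simeq\frac{3\sqrt3\,m}{2\pi}\,\frac{AB^2}{(A^2-B^2)^{5/2}}\,\tilde{\mathcal C}_2. \tag{26}
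$$

## V. Fermions

A large momentum at fixed $a$ corresponds to $c\to0$. This is the strongly interacting limit of the fermions, but Eq. (5) remains simple there. Each of its factors becomes $2i/(p_l-\nu_{\sigma l})$, so that

$$
M_n^-\simeq\frac{(2i)^n}{\prod_jp_j},\qquad M_n^+\simeq\frac{(2i)^{n-1}k}{\prod_jp_j}.
$$

Equation (16) then gives

$$
\begin{aligned}
\mathcal A_F^+&\simeq4^{n-1}k^2J_n^{(2)}\,\mathcal C_{n-1}\ \propto\ |k|^{-n-1},\\
\mathcal A_F^-&\simeq4^{n}J_n^{(2)}\,\mathcal C_{n+1}\ \propto\ |k|^{-n-3}.
\end{aligned} \tag{27}
$$

Each threshold now costs only one power of momentum. Higher contacts are therefore much less suppressed than for bosons.

For arbitrary $c$, Eq. (7) with $\kappa=-1$ gives

$$
\mathcal N_1^-=2i(2e_1-e_1'),\qquad
\mathcal N_2^-=\mathcal N_2^-\big|_{c=0}+4c^2\big(2e_1^2+e_2-3e_1e_1'+e_1'^2\big). \tag{28}
$$

It follows that $M_3^+=2k(c^2k-2e_3)/e_3^2$ and $M_2^-=2[c^2(2k^2+e_2)-6e_2^2]/(3e_2^3)$. In the same regions as in Eq. (24), and for $k>0$, we obtain

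$$
\begin{aligned}
\mathcal A_F^+&\simeq\frac{m\,k^2}{3\sqrt3\,\pi}\big(4G_2-4c^2kG_3+c^4k^2G_4\big)\,\mathcal C_2,\\
\mathcal A_F^-&\simeq\frac{4m\,q\,[c^2(2k^2+e_2)-6e_2^2]^2}{9\pi(4q^2+c^2)\,e_2^6}\,\mathcal C_3.
\end{aligned} \tag{29}
$$

The first line is the nonperturbative two-body-contact tail that was left open in Ref. [7].

The lowest cases again agree with known results. For $n=1$, integrating the hole spectra (23) and (27) over $\omega$ gives the momentum tails $4\mathcal C_2/(a^2k^4)$ and $4\mathcal C_2/k^2$ [17]. For $n=2$, Eq. (27) gives $\mathcal A_F^+\simeq m\,\mathcal C_1k^2/(\pi q e_2^2)$, which also follows from the Green's function in Ref. [7]. The factor $q^{-3}$ printed in the corresponding tail formula of its preprint version should read $q^{-1}$.

## VI. Conclusion

We have derived the leading high-energy behavior of the density, particle, and hole spectra of 1D bosons and fermions between all multiparticle thresholds. Every contact $\mathcal C_r$ dominates a definite range of $\omega/k^2$, with a coefficient given by Eqs. (5), (6), (8), and (16). Combined with the known contacts [16], these relations contain no undetermined parameter.

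The expansion is proved for wave packets of any fixed particle number, after smearing in energy and momentum, and uniformly in the coupling. Its use in the thermodynamic limit rests on the same OPE assumption as earlier work. We have not treated $a>0$, the real parts of the Wilson coefficients, or the lines $|\omega|=k^2/(2mn)$, where the motion of the medium rounds the thresholds. Because Eq. (10) is exact, its further expansion in $\hat\nu/p$ and $\hat\lambda/p$ offers a route to derivative corrections.

## Appendix: Phase-space integrals

For $n=2$, put $p_{1,2}=k/2\pm q$. Then

$$
\int d\Pi_2\,\frac{(p_1-p_2)^2}{(p_1-p_2)^2+c^2}=\frac{m\,q}{\pi(4q^2+c^2)}. \tag{A1}
$$

For $n=3$, take $k>0$ without loss of generality. Put $p_j=k/3+\varrho\cos(\theta+2\pi j/3)$ with $\varrho^2=\tfrac23(E-k^2/3)$. The integral $\int d\Pi_3$ becomes $m/(12\sqrt3\,\pi)$ times the average $\langle\cdots\rangle_\theta$. Define

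$$
A=\frac{k^3}{27}-\frac{k\varrho^2}{4},\quad B=\frac{\varrho^3}{4},\quad D=\frac{c\,(c^2+9\varrho^2/4)}{\sqrt{27}},\quad Y=\sqrt{B^2+D^2}. \tag{A2}
$$

With $y=B\cos3\theta$, one has $e_2=(k^2-E)/2$, $e_3=A+y$, and

$$
\prod_{j<l}(p_j-p_l)^2=27(B^2-y^2),\qquad \prod_{j<l}[(p_j-p_l)^2+c^2]=27(Y^2-y^2).
$$

The condition $E<k^2/2$ is equivalent to $A>B$.

Partial fractions reduce the case $j=1$ of the following average to $\langle(A+y)^{-1}\rangle_\theta=(A^2-B^2)^{-1/2}$ and $\langle(Y^2-y^2)^{-1}\rangle_\theta=1/(YD)$. Differentiation at fixed $B$ and $D$ gives the other cases:

$$
G_j\equiv\Big\langle\frac{B^2-y^2}{(Y^2-y^2)(A+y)^j}\Big\rangle_\theta
=\frac{(-\partial_A)^{j-1}}{(j-1)!}\;\frac{B^2}{Y\big(DA+Y\sqrt{A^2-B^2}\big)}. \tag{A3}
$$

For $c\to0$, this yields

$$
J_3^{(2)}=\frac{m}{12\sqrt3\,\pi}\frac{A}{(A^2-B^2)^{3/2}},\qquad
J_3^{(4)}=\frac{m}{24\sqrt3\,\pi}\frac{A(2A^2+3B^2)}{(A^2-B^2)^{7/2}}.
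$$

For $c\to\infty$, one has $G_4\simeq27AB^2/[2c^6(A^2-B^2)^{5/2}]$, which turns Eq. (24) into Eq. (26).

## References

1. S. Tan, Ann. Phys. **323**, 2952 (2008).
2. E. Braaten and L. Platter, Phys. Rev. Lett. **100**, 205301 (2008).
3. D. T. Son and E. G. Thompson, Phys. Rev. A **81**, 063634 (2010).
4. J. Hofmann and W. Zwerger, Phys. Rev. X **7**, 011022 (2017).
5. E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).
6. M. Girardeau, J. Math. Phys. **1**, 516 (1960); T. Cheon and T. Shigehara, Phys. Rev. Lett. **82**, 2536 (1999).
7. Y. Sekino and Y. Nishida, Phys. Rev. A **103**, 043307 (2021); arXiv:2011.11971.
8. E. Granet and F. H. L. Essler, SciPost Phys. **9**, 082 (2020).
9. E. Granet, J. Phys. A **54**, 154001 (2021).
10. J.-S. Caux and P. Calabrese, Phys. Rev. A **74**, 031605 (2006); S. Cheng *et al.*, arXiv:2209.15221.
11. V. E. Korepin and N. A. Slavnov, Commun. Math. Phys. **129**, 103 (1990).
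12. N. A. Slavnov, Theor. Math. Phys. **79**, 502 (1989); **82**, 273 (1990); T. Kojima, V. E. Korepin, and N. A. Slavnov, Commun. Math. Phys. **188**, 657 (1997).
13. V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge University Press, 1993).
14. M. Kormos, G. Mussardo, and B. Pozsgay, J. Stat. Mech. (2010) P05014.
15. M. Gaudin, *The Bethe Wavefunction* (Cambridge University Press, 2014), Chap. 4; G. J. Heckman and E. M. Opdam, Ann. Math. **145**, 139 (1997).
16. B. Pozsgay, J. Stat. Mech. (2011) P11017; A. Bastianello, L. Piroli, and P. Calabrese, Phys. Rev. Lett. **120**, 190601 (2018).
17. M. Olshanii and V. Dunjko, Phys. Rev. Lett. **91**, 090401 (2003); X. Cui, Phys. Rev. A **94**, 043636 (2016); Y. Sekino, S. Tan, and Y. Nishida, Phys. Rev. A **97**, 013621 (2018).
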